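# On-demand spin-photon entanglement from a trapped ion beyond the cooperativity limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability with which a quantum network node delivers an entangled photon is usually taken to be limited by the cooperativity of its cavity. We determine theoretically the exact optimum for an ideally controlled ion with a small memory. For a point-like ion the cooperativity limit survives feedback, heralding and optical recirculation. A trapped ion can exceed it, because its recoil reveals photons lost to free space and these losses can be corrected. The photon is delivered in a predetermined temporal mode. For the parameters of a published Yb⁺ fiber cavity, an explicit sequence gives a success probability above 0.29, against a limit of 0.076. For a published Ca⁺ cavity with an optimised output mirror, the limit of 0.875 rises to 0.919 by resolving one phonon, and to 0.96 with a delocalised ion.

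## Introduction

Quantum networks are assembled from entangled pairs of a stationary qubit and a photon, and every lost photon costs another round of communication. Trapped ions have produced such pairs in free space [1,2] and in cavities [3]. Kobel, Breyer and Köhl [4] did so in a fiber Fabry-Perot cavity. They reported a fidelity of 91.2% and a detection probability of $2.5\cdot10^{-3}$, and their efficiency budget gives about 0.05 photons per attempt at the output mirror. Schupp et al. [5] later obtained 0.69(3) at the output of a macroscopic cavity, with 96.6(5)% fidelity. A recent neutral-atom experiment also reports an output efficiency of 0.69 [6].

The experiment of Ref. [5] saturates a bound due to Goto et al. [7]. Let the cavity field decay at the rate $\kappa=\kappa_\text{ex}+\kappa_\text{in}$, the sum of outcoupling and internal loss, and let $\eta=\kappa_\text{ex}/\kappa$. A driven three-level emitter then delivers a photon with a probability of at most

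$$\tau_\text{fix}(C)=\eta\,\frac{2C}{1+2C},\qquad \tau_\text{opt}(C)=1-\frac{2}{1+\sqrt{1+2C\kappa/\kappa_\text{in}}}.\tag{1}$$

The first value holds for given mirrors. The second is its maximum over $\kappa_\text{ex}$ at fixed $C\kappa$. Here $C=g^2/(2\kappa\gamma')$, where $g$ is the coupling rate and $2\gamma'$ is the rate of decays that do not return to the initial state.

Subsequent proposals approach this bound with pure photons by using a fourth level [8], or improve on a single pass by returning light to the cavity [9,10]. Photon recoil has been analysed as an error of the interface [11,12], and the recoil of a single photon has been detected [13]. However, to our knowledge recoil has not been used to exceed Eq. (1), and the optimum under general control has not been determined.

In this work, we derive that optimum and give a protocol which approaches it on demand. All results are analytical and assume ideal local operations.

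## Results

Our node consists of one ion and a memory that does not couple to light. The ion has a ground and an excited manifold, both of which include its motion. It couples to two degenerate polarisation modes through $H=\sum_q(a_q^\dagger S_q+S_q^\dagger a_q)$, with $\hbar=1$. Free-space decay has jump operators $L_\mu$, with $\sum_\mu L_\mu^\dagger L_\mu=2\gamma$ on the excited manifold. On the line resonant with the cavity,

$$S_q=g_0\,u(\mathbf r)\,d_q,\qquad L_{\mathbf n,\boldsymbol\epsilon}=\sqrt{3\gamma_0/4\pi}\;(\boldsymbol\epsilon^*\!\cdot\mathbf d)\,e^{-ik\mathbf n\cdot\mathbf r}.\tag{2}$$

Here $\mathbf d$ is the dipole lowering operator, $u$ is the mode function, and $\mathbf n$ and $\boldsymbol\epsilon$ are the direction and polarisation of the emission. All fields start in vacuum, and scattered or absorbed light is inaccessible. We allow arbitrary drives, gates and measurements on the ion and the memory.

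We define the success probability as $P=\langle\Psi|\rho|\Psi\rangle$. The state $\rho$ describes the memory and the light at the cavity output, averaged over all runs. The target is

$$|\Psi\rangle=\tfrac1{\sqrt2}\big(|{\uparrow}\rangle|1_\uparrow\rangle-|{\downarrow}\rangle|1_\downarrow\rangle\big),$$

with two orthogonal photon modes fixed in advance. Loss, infidelity and timing jitter therefore all reduce $P$.

For an excited state $|E\rangle$ and a ground state $|G\rangle$ of ion and memory, we introduce the state-resolved cooperativity

$$C(E,G)=\frac{\sum_q|\langle G|S_q|E\rangle|^2}{\kappa\sum_\mu|\langle G|L_\mu|E\rangle|^2},\qquad C_*=\sup_{E,G}C(E,G).\tag{3}$$

Its denominator counts only those free-space decays that end in the same state as the cavity emission. Our main result is that, for given mirrors and with no light returned to the cavity,

$$\sup P=\tau_\text{fix}(C_*).\tag{4}$$

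If we also admit variable outcoupling, recirculation through passive linear optics, laser light and photodetection, the supremum is $\tau_\text{opt}(C_*)$. Both suprema are taken over protocols that never deliver more than one photon. This restriction is unnecessary when the stated value is at least 1/2. The proof is given in Methods.

For a point-like ion at an antinode, $C_*$ equals $C_0=g_0^2/(2\kappa\gamma_0)$. This is the most favourable value of $C$ in Eq. (1). Hence no level scheme, feedback or recirculation takes a point-like ion beyond $\tau_\text{opt}(C_0)$.

Quantised motion changes this conclusion. We take $u=e^{-(x^2+y^2)/w^2}\cos(kz-n\pi/2)$ and a transition that is circularly polarised about the cavity axis $z$. In both $|E\rangle$ and $|G\rangle$, the transverse motion is the same Gaussian state, of rms width $\sigma$ per axis. The axial motion, with Lamb-Dicke parameter $\zeta$, has no phonon in $|E\rangle$ and $n$ phonons in $|G\rangle$. We find $C(E,G)=KC_0$ with

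$$K=\frac{e^{-\zeta^2}\,(1+2\sigma^2/w^2)^{-2}}{\frac38\int_{-1}^{1}dc\,(1+c^2)\,c^{2n}\,e^{-\zeta^2c^2-k^2\sigma^2(1-c^2)}}.\tag{5}$$

Two cases are of interest:

1. A tightly confined ion has $K\simeq(2n+1)(2n+3)/(3n+3)$, because a cavity photon carries the largest possible axial momentum. An ion at a node that gains one phonon already reaches $K\simeq5/2$.
2. A delocalised ion with $n=0$ and $1/k\ll\sigma\ll w$ has $K\simeq\frac43(k\sigma)^2$. A cavity photon leaves its transverse state intact, whereas most free-space photons do not.

Conditioned on its final motional state, the ion thus radiates directionally, much as a phased ensemble does [14].

As in heralded cavity gates [15], we can now discard failed attempts. We excite $|E\rangle$, test whether the ion has reached $|G\rangle$, and repeat if it has not. For entanglement we use two herald states $|G_x\rangle$, with $x\in\{\uparrow,\downarrow\}$. One attempt maps an initial state $|A\rangle$ to

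$$\sqrt h\,\sum_x|G_x\rangle|\varphi_x\rangle+\sqrt{1-h}\,|J\rangle.\tag{6}$$

Here $h$ is the herald probability and $|J\rangle$ collects all failures. Each $|\varphi_x\rangle$ contains exactly one photon, either delivered or lost. The normalised state $|\Phi\rangle=\sum_x|x\rangle|\varphi_x\rangle$ has weight $\tau$ in a Bell state with the photon in the output, and weight $1-\tau$ with the photon lost. We construct attempts with $\tau$ arbitrarily close to $\tau_\text{fix}(C(E,G))$ in Methods.

Simple repetition delivers the photon at a random time, which is recorded by the scattered light. To erase this record, we let the ion continue to scatter after it has succeeded. This applies a principle of quantum error correction [16]: the environment should see nearly the same process for every logical state. The use of a small mixing angle was suggested by the perturbative codes of quantum metrology [17].

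A run consists of $N$ time slots. The memory has logical states $m\in\{\varnothing,\uparrow,\downarrow\}$ and starts in the empty state $\varnothing$. Let $|I\rangle$ be an idle state of the emitter which an attempt neither affects nor populates. For $0<\theta\le\pi/2$ we define

$$|R_\varnothing\rangle=|I,\varnothing\rangle,\qquad |R_x\rangle=\sin\theta\,|G_x,\varnothing\rangle+\cos\theta\,|I,x\rangle.$$

In every slot we encode

$$|m\rangle\to\sqrt{1-s}\,|R_m\rangle+\sqrt s\,|A,m\rangle,\tag{7}$$

apply the attempt, measure whether the node lies in the span of the $|R_m\rangle$, and decode. If the node lies outside this span, the slot is flagged. Its light is then blocked, or any detector click in it is ignored, and the run continues. No run is discarded. Encoding and decoding act on long-lived states and need not be fast compared with $\kappa$ or $\gamma$.

With $p=sh\sin^2\theta$, the unflagged slots contain one photon with probability $\tau[1-(1-p)^N]$ and never contain two. The qubit carried by this photon is in an exact Bell state with the memory. For a fixed, exponentially decaying mode we obtain

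$$P\ge\tau\left[(1-s)\cos^2(\theta/2)-2e^{-pN}\right].\tag{8}$$

For any $0<\delta<1$, the choice $s=\sin^2(\theta/2)=\delta/3$ and $N\ge4\ln(6/\delta)/(h\delta^2)$ gives $P\ge(1-\delta)\tau$. The heralded efficiency can therefore be approached on demand.

Table I evaluates these results for the two cavities of Refs. [4] and [5].

| State of the ion | $K$ | Fiber cavity [4] | Cavity [5] | Cavity [5], optimal output mirror |
|---|---|---|---|---|
| Point-like (upper bound) | 1 | 0.076 | 0.761 | 0.875 |
| At a node, $n=1$ | 2.48 | 0.155 | 0.770 | 0.919 |
| Delocalised, $k\sigma=3$ | 11.7 | 0.350 | 0.775 | 0.962 |
| Delocalised, $k\sigma=10$ | 120 | 0.505 | 0.776 | 0.988 |

**Table I. Success probability at the cavity output.** The last three rows are approached for long runs. Entries use the central values of the published parameters and $\zeta^2=0.006$. With the existing mirrors, $P$ cannot exceed $\eta=0.53$ and $\eta=0.776$, respectively.

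As a finite example, we keep the level scheme and the picosecond excitation of Ref. [4] and take $k\sigma=3$, that is, $\sigma=177$ nm. This gives $h=0.137$ and $\tau=0.33$. Simple repetition needs 7.3 pulses on average. On demand, with $s=\sin^2(\theta/2)=0.05$ and $N=5000$, Eq. (8) gives $P>0.29$.

## Discussion

The efficiency of an ion-cavity node is set by those decays which the node cannot distinguish from a cavity emission. For the fiber cavity, our finite sequence gives more than five times the output probability of Ref. [4], and almost four times the limit for any point-like emitter. For the Ca⁺ cavity with an optimal mirror, $k\sigma=3$ lowers the attainable failure probability from 12.5% to 3.8%. In general this probability falls as $K^{-1/2}$ for large $K$. Our paraxial mode function restricts this statement to $K\ll(kw)^2$, which is several thousand for both cavities.

These values are predictions of a model and do not replace a measured record. The gain is in the probability per run, and we claim no gain in rate. With an assumed slot duration of 100 µs, the on-demand example would take 0.5 s, far slower than the 62 Hz of Ref. [4]. The phonon heralds are slower still, since $h$ scales as $\zeta^{2n}$.

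The required control is demanding. Width $k\sigma=3$ for Yb⁺ corresponds to a transverse trap frequency of 0.95 kHz, or to 32 dB of squeezing in a 1.5 MHz trap. This exceeds the reversible squeezing demonstrated in Ref. [18]. An error $\varepsilon$ per slot, in diamond distance, can lower $P$ by up to $N\varepsilon$.

Simple repetition is more tolerant. If a failed attempt is wrongly accepted with probability $\varepsilon$, the efficiency is still at least $\tau h/(h+\varepsilon)$. In our example this is 0.31 for $\varepsilon=1\%$. Since the point-like bound also holds for heralded sources, this version would be a natural first experimental test.

## Methods

**Upper bound**

We show that the delivered light is always the result of applying a pure loss to some other physical state. Berry and Lvovsky [19] used this notion of efficiency for linear optics. Here we extend it to a controlled emitter. The bound is trivial for $C_*=\infty$, so we take $C_*$ finite.

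Every finite-rank operator $X$ from the ground to the excited manifold is proportional to $\text{Tr}_\text{mem}|E\rangle\langle G|$ for suitable states, by its singular value decomposition. Equation (3) therefore gives

$$\sum_q|\text{Tr}\,XS_q|^2\le\kappa C_*\sum_\mu|\text{Tr}\,XL_\mu|^2.$$

Thus $(\text{Tr}\,XL_\mu)_\mu\mapsto(\text{Tr}\,XS_q)_q$ defines a linear map $V$ with $\|V\|^2\le\kappa C_*$, and $S_q=\sum_\mu V_{q\mu}L_\mu$. Unitary mixing of the $a_q$, or of the $L_\mu$, leaves the damping unchanged. Using the singular value decomposition of $V$, we may assume $S_q=v_qL_q$ with $v_q^2\le\kappa C_*$. We treat each $q$ separately and drop the index.

Let $\Lambda$ be the loss channel that multiplies coherent amplitudes in the cavity by $\beta$, and set $\Delta=1/\beta-\beta$. On coherent states, $[a^\dagger,|\alpha\rangle\langle\alpha|]=\partial_\alpha|\alpha\rangle\langle\alpha|$. By linearity,

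$$a\,\Lambda(\rho')=\beta\,\Lambda(a\rho'),\qquad a^\dagger\Lambda(\rho')=\Lambda\big(a^\dagger\rho'/\beta-\Delta\,\rho'a^\dagger\big).$$

These relations and their adjoints give $-i[H,\Lambda(\rho')]=\Lambda(\mathcal K\rho')$, where

$$\mathcal K\rho'=-\tfrac i2\big(\beta+\tfrac1\beta\big)[H,\rho']+i\Delta v\big(L\rho'a^\dagger-\tfrac12\{a^\dagger L,\rho'\}\big)-i\Delta v\big(a\rho'L^\dagger-\tfrac12\{L^\dagger a,\rho'\}\big).$$

Free-space decay and all operations on ion and memory commute with $\Lambda$. Suppose that $\rho'$ also experiences internal cavity loss at a field rate $\kappa'$. Its dissipator in the operators $(a,L)$ then has the coefficient matrix

$$\begin{pmatrix}2\kappa'&-i\Delta v\\ i\Delta v&1\end{pmatrix}.$$

The evolution of $\rho'$ is of Lindblad form, and hence physical, if

$$\Delta^2v^2\le2\kappa'.\tag{9}$$

*Given mirrors.* We choose $\beta^2=C_*/(C_*+1)$ and let $\Lambda$ also attenuate the output light, with transmission $\tau=\tau_\text{fix}(C_*)$. In a time $dt$, damping and outcoupling form a passive channel with vacuum input. It maps the cavity amplitude $\alpha$ to the cavity and output amplitudes $\big((1-\kappa\,dt)\alpha,\sqrt{2\kappa_\text{ex}dt}\,\alpha\big)$. For $\rho'$ this is the same channel with $\kappa_\text{ex}$ replaced by $\kappa_\text{ex}\beta^2/\tau$. Therefore

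$$\kappa'=\kappa-\kappa_\text{ex}\beta^2/\tau=\frac{\kappa}{2(C_*+1)}.$$

Since $\Delta^2=1/[C_*(C_*+1)]$, Eq. (9) holds.

*General linear optics.* We apply the same transmission $\beta^2=\tau=\tau_\text{opt}(C_*)$ to every optical mode. Uniform loss commutes with internal loss and with all passive couplings, including time-dependent ones. It rescales laser amplitudes, and it turns a destructive measurement into another such measurement. Thus $\kappa'=\kappa_\text{in}$. Equation (1) gives $\Delta^2=(1-\tau)^2/\tau=2\kappa_\text{in}/(\kappa C_*)$, so Eq. (9) holds again.

The initial vacuum is invariant under $\Lambda$. In both cases we therefore have $\rho=\Lambda(\rho')$ at all times with a physical $\rho'$, also after conditioning on measurement outcomes or blocking light.

Let $\pi_l$ be the photon number distribution of the delivered modes in $\rho'$. Then

$$P\le\sum_l\pi_l\,l\,\tau(1-\tau)^{l-1}.$$

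If two or more photons are never delivered, then $\pi_l=0$ for $l\ge2$ and $P\le\tau$. If $\tau\ge1/2$, then $l(1-\tau)^{l-1}\le1$ for all $l$, with the same conclusion.

**Heralded attempt**

We fix $|E\rangle$ and $|G\rangle$. By continuity of Eq. (3), it suffices to consider states with finitely many phonons. Let $H_g$ and $H_e$ be the Hamiltonians of the two manifolds in the frame rotating with the cavity. We add a control term so that $H_g|G\rangle=0$. An auxiliary memory label distinguishes $|A\rangle$ and $|I\rangle$ from each other and from all states reached by decay. Both have zero energy.

As in Ref. [20], we prescribe the evolution and solve for the drive $|\chi(t)\rangle\langle A|+\text{h.c.}$ Let $f(t)=\sqrt{2/T}\sin(\pi t/T)$ on $[0,T]$, and zero afterwards. Before any photon has left, we require the state to be

$$\alpha(t)|A\rangle+\epsilon f(t)|E\rangle+\epsilon\sum_qa_q^\dagger|B_q(t)\rangle.$$

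This solves the no-jump Schrödinger equation if

$$\begin{aligned}
i\partial_t|B_q\rangle&=(H_g-i\kappa)|B_q\rangle+fS_q|E\rangle,\\
|\xi\rangle&=\big[i\dot f-f(H_e-i\gamma)\big]|E\rangle-\sum_qS_q^\dagger|B_q\rangle,\\
|\chi\rangle&=\epsilon|\xi\rangle/\alpha,\qquad i\dot\alpha=\epsilon^2f\langle\xi|E\rangle/\alpha^*.
\end{aligned}$$

The initial values are $\alpha=1$ and $|B_q\rangle=0$. The vector $|\xi\rangle$ is bounded and independent of $\epsilon$. For small $\epsilon>0$, the amplitude $\alpha$ therefore stays close to 1 and the drive is well defined. Since $|A\rangle$ is never repopulated, at most one photon is emitted.

The amplitudes $b_q=\langle G|B_q\rangle$ obey $\dot b_q=-\kappa b_q-if\langle G|S_q|E\rangle$. The probabilities of reaching $|G\rangle$ through the cavity and through free space are thus

$$P_c=\epsilon^2\sum_q|\langle G|S_q|E\rangle|^2\int d\omega\,\frac{2\kappa|\tilde f(\omega)|^2}{\kappa^2+\omega^2},\qquad P_f=\epsilon^2\sum_\mu|\langle G|L_\mu|E\rangle|^2.$$

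The normalised spectrum $|\tilde f|^2$ has second moment $(\pi/T)^2$. Jensen's inequality gives

$$\frac{P_c}{P_f}\ge\frac{2C(E,G)}{1+(\pi/\kappa T)^2}.$$

Hence $h=P_c+P_f>0$, and $\tau=\eta P_c/h$ tends to $\tau_\text{fix}(C(E,G))$ for large $T$.

To obtain Eq. (6), we let a qubit in the state $(|{\uparrow}\rangle-|{\downarrow}\rangle)/\sqrt2$ select the early or the late half of the slot for the drive, and set $|G_x\rangle=|G\rangle|x\rangle$. Each half is taken long enough for the exponentially decaying cavity field to be negligible.

**Emission on demand**

The attempt leaves the $|R_m\rangle$ unchanged. We define $|R_x^\perp\rangle=\cos\theta|G_x,\varnothing\rangle-\sin\theta|I,x\rangle$, so that $|G_x,\varnothing\rangle=\sin\theta|R_x\rangle+\cos\theta|R_x^\perp\rangle$. The measurement distinguishes three orthogonal subspaces:

- Outcome 0 is the span of the $|R_m\rangle$. We decode $|R_m\rangle\to|m\rangle$.
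- Outcome 1 is the span of the $|R_x^\perp\rangle$ and the $|G_x,m\rangle$ with $m\ne\varnothing$. We decode $|R_x^\perp\rangle\to|\varnothing\rangle|x\rangle$ and $|G_x,m\rangle\to|m\rangle|x\rangle$, and discard $x$.
- Outcome 2 is the remainder. We reset the emitter and keep $m$.

Outcomes 1 and 2 are flagged. With $\Pi=1-|\varnothing\rangle\langle\varnothing|$, Eqs. (6) and (7) give the three maps

$$\begin{aligned}
M_0&=\sqrt{1-s}\;1\otimes|\text{vac}\rangle+\sqrt p\,\sum_x|x\rangle\langle\varnothing|\otimes|\varphi_x\rangle,\\
M_1&=\sqrt{sh}\,\big(\cos\theta\,|\varnothing\rangle\langle\varnothing|+\Pi\big)\otimes|\Phi\rangle,\\
M_2&=\sqrt{s(1-h)}\;1\otimes|J\rangle.
\end{aligned}$$

They satisfy $\sum_iM_i^\dagger M_i=1$. An unflagged photon arises only when the memory is filled, which happens at most once. Afterwards all three maps act trivially on the stored qubit. The one-photon part of $\rho$ is therefore $\sum_{j,l}\rho_{jl}|\Psi_j\rangle\langle\Psi_l|$, where $|\Psi_j\rangle$ is the Bell state with its photon in slot $j$.

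The memory stays empty with probability $r^2=1-p$ per slot, so $\rho_{jj}=\tau p\,r^{2(j-1)}$. For $j<l$, the slots $j$ and $l$ each contribute a factor $\sqrt{\tau p(1-s)}$. Each slot between them multiplies the coherence between a filled and an empty memory by

$$\nu=(1-s)+sh\cos\theta+s(1-h)=1-\frac{p}{1+\cos\theta}.$$

This gives $\rho_{jl}=\tau p(1-s)\,r^{2(j-1)}\nu^{\,l-j-1}$.

We choose $|\Psi\rangle=\sum_{j\ge1}\sqrt p\,r^{j-1}|\Psi_j\rangle$. For an infinite run, summing the geometric series yields

$$P_\infty=\frac{\tau p}{2-p}\left[1+\frac{2(1-s)r}{1-r\nu}\right].$$

Since $r\ge\cos\theta$,

$$1-r\nu=\frac p{1+r}+\frac{rp}{1+\cos\theta}\le\frac{p}{\cos^2(\theta/2)}.$$

Together with $r\ge1-p$, this gives $P_\infty\ge\tau(1-s)\cos^2(\theta/2)$.

Stopping after $N$ slots removes the rows and columns with $j>N$. Let $Q$ project onto them. For the state $\rho$ of the infinite run,

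$$\|\rho^{1/2}Q\Psi\|^2\le\text{Tr}(Q\rho)\,\|Q\Psi\|^2=\tau(1-p)^{2N}.$$

The triangle inequality gives $\sqrt P\ge\sqrt{P_\infty}-\sqrt\tau\,(1-p)^N$, and Eq. (8) follows. Combining the three subsections above proves Eq. (4). Choosing the optimal output mirror proves the corresponding statement for $\tau_\text{opt}$.

**Recoil gain**

For a point-like ion, integrating Eq. (2) over directions gives

$$\sum_\mu|\langle G|L_\mu|E\rangle|^2\ge2\gamma_0\sum_{q=0,\pm}|\langle G|d_q|E\rangle|^2.$$

Only $q=\pm$ couples to the cavity. Hence $C(E,G)\le C_0$, with equality for a circular transition at an antinode.

For such a transition, $c=n_z$ has the probability density $\frac38(1+c^2)$. The motional matrix elements are

$$|\langle n|e^{-ikcz}|0\rangle|^2=\frac{(\zeta c)^{2n}}{n!}e^{-\zeta^2c^2},\qquad |\langle n|\cos(kz-n\pi/2)|0\rangle|^2=\frac{\zeta^{2n}}{n!}e^{-\zeta^2},$$

$$|\langle e^{-ik(n_xx+n_yy)}\rangle|^2=e^{-k^2\sigma^2(1-c^2)},\qquad\langle e^{-(x^2+y^2)/w^2}\rangle=\frac1{1+2\sigma^2/w^2}.$$

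Inserting them into Eq. (3) gives Eq. (5).

Dropping the exponential bounds the denominator of Eq. (5) from above by $3(n+1)/[(2n+1)(2n+3)]$. For $n=0$, dropping only $e^{-\zeta^2c^2}$ bounds it by $W(k\sigma)$, where

$$W(y)=\frac34\left[\Big(1-\frac1{2y^2}\Big)\frac{D(y)}y+\frac1{2y^2}\right]$$

and $D$ is Dawson's integral. The values $D(3)=0.17827$ and $D(10)=0.050254$ give $W=0.0838$ and $W=0.00750$. The entries for $K$ in Table I are the resulting lower bounds, valid for both cavities.

**Cavity parameters**

Reference [4] gives $(g,\kappa,\gamma)=2\pi\cdot(7.9,\,58,\,9.7)$ MHz, $\eta=0.53$ and $w=4.1$ µm. Its $g$ is an effective value obtained from the total Purcell enhancement, and it includes imperfect locking and localisation. We treat it as a static coupling to both polarisations together. Two thirds of the free-space decays are circular, so $2C_0=\frac32g^2/(\kappa\gamma)=0.166$.

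Reference [5] gives $\lambda=854$ nm, $w=12.31$ µm, an output transmission $T_2=90$ ppm and other losses $\ell=26$ ppm. With the quantisation axis along the cavity, its expression for the cooperativity gives $2C_0=12\lambda^2/[\pi^2w^2(T_2+\ell)]=50.4$. Thus $2C_0\kappa/\kappa_\text{in}=225$.

**Pulsed excitation**

For the finite example we neglect the Zeeman splitting, the axial motion and the variation of $u$ across the ion. The pulse is instantaneous and addresses only the initial hyperfine state. Its recoil is cancelled by an opposite momentum in $|A\rangle$. The herald states are the Zeeman states $|g^\pm\rangle$ of Ref. [4], with the transverse motion in a stationary Gaussian state of width $\sigma$.

An initially excited ion emits through the cavity with probability [21]

$$P_c=\frac{\kappa}{\kappa+\gamma}\,\frac{g^2}{g^2+\kappa\gamma}=0.0855.$$

Such an emission always passes the herald test. A free-space decay passes it with probability $\frac23W(k\sigma)$. For $k\sigma=3$ this gives

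$$h=P_c+\tfrac23(1-P_c)W(3)=0.137,\qquad\tau=\eta P_c/h=0.332.$$

For $s=\sin^2(\theta/2)=0.05$ we have $p=1.30\cdot10^{-3}$. With $N=5000$, the bracket in Eq. (8) exceeds 0.899.

## Data availability

No experimental or simulated data were generated. All numbers follow from the formulas above and the cited parameters.
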